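\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\bC{\mathbf C}\def\be{\mathbf e}\def\cR{\mathcal R}\def\cE{\mathcal E}
\def\tR{\widetilde{\mathcal R}}\def\sL{\mathscr L}\def\sF{\mathscr F}
\def\dif{\mathrm d}\def\e{\mathrm e}\def\eps{\varepsilon}\def\var{\mathrm{var}}

\begin{document}
\title[Exact thresholds for supercritical McKean--Vlasov SDEs]{Exact well-posedness thresholds for supercritical McKean--Vlasov SDEs driven by $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a symmetric non-degenerate, possibly cylindrical, $\alpha$-stable process in $\R^d$ with $\alpha\in(0,1)$. Hao, Ren and Wu proved that the equation
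$$\dif X_t=b(t,X_t,\mu_t)\dif t+\dif L_t,\qquad \mu_t=\mathrm{Law}(X_t),$$
with $\beta$-H\"older drift is weakly well-posed for $\beta>1-\alpha$ and strongly well-posed for $\beta>1-\alpha/2$. We find the exact ranges, endpoints included. For $d\ge2$, strong well-posedness holds if and only if $\beta\ge1-\alpha/2$. Below this value it fails for an autonomous, divergence-free drift that does not depend on the law. Weak well-posedness holds if and only if $\beta>1-\alpha$. At $\beta=1-\alpha$ it fails for a drift $K*\mu_t$, whereas a Dini condition on $K$ at this exponent gives strong well-posedness. For $K\in\bC^\beta$ and all $\beta>1-\alpha$, the Euler scheme for the $N$-particle system converges strongly at the rate $N^{-1/2}+h^\beta$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $\alpha\in(0,1)$, $d\ge1$ and $T>0$. We study the distribution-dependent SDE (DDSDE)
\begin{align}\label{DD}
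\dif X_t=b(t,X_t,\mu_t)\dif t+\dif L_t,\qquad t\in[0,T],
\end{align}
where $\mu_t$ is the law of $X_t$, and its main special case
\begin{align}\label{MV}
\dif X_t=(K*\mu_t)(X_t)\dif t+\dif L_t .
\end{align}
Here $L$ is a symmetric $\alpha$-stable process. In polar coordinates its L\'evy measure is $\nu(\dif z)=r^{-1-\alpha}\dif r\,\Sigma(\dif\theta)$, and we assume only that the finite measure $\Sigma$ satisfies

\medskip\noindent
{\bf(ND)}\quad $\int_{\mathbb S^{d-1}}|\theta\cdot\theta_0|\,\Sigma(\dif\theta)>0$ for all $\theta_0\in\mathbb S^{d-1}$.

\medskip\noindent
This covers both the isotropic and the cylindrical process.

\subsection{Motivation}
Equation \eqref{MV} is the mean-field limit of particles that interact through $K$ and disperse by jumps. For $\beta$-H\"older drifts, Hao, Ren and Wu \cite[Theorem 1.3]{HRW} proved that \eqref{DD} is weakly well-posed when $\beta>1-\alpha$ and strongly well-posed when $\beta>1-\alpha/2$. Under the second condition they also proved strong propagation of chaos, without a rate. This leaves open what happens at the two endpoints and between them, and how fast the particles converge.

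\subsection{Problem statement: the two thresholds}
The following heuristic explains the two exponents. Consider a drift $\lambda^{-\beta}\sin(\lambda x)$ with $\lambda$ large. The noise randomizes its phase in time $\lambda^{-\alpha}$. In that time the drift produces a strain of size $\lambda^{1-\beta-\alpha}$, which is small when $\beta>1-\alpha$. Successive strains have random signs, so in unit time they accumulate a variance $\lambda^{2-2\beta-\alpha}$, which is small when $\beta>1-\alpha/2$. At either endpoint all frequencies contribute equally and the heuristic gives no answer. We shall see that the two endpoints behave in opposite ways.

\subsection{Related works and our contributions}

\subsubsection{Strong well-posedness}
For drifts independent of the law, the condition $\beta>1-\alpha/2$ is due to Priola \cite{Pr} when $\alpha\ge1$. Chen, Zhang and Zhao \cite{CZZ} covered all $\alpha\in(0,1)$. In dimension one, weak uniqueness already implies pathwise uniqueness \cite{TTW}. For \eqref{MV} one can exploit the regularity of $\mu_t$, as in \cite{CJM} for $\alpha>1$. In this way Hao \cite{Ha} proved that \eqref{MV} is strongly well-posed for every $\beta>1-\alpha$.

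In the negative direction, Hess-Childs and Rowan \cite{HR} constructed random time-dependent drifts for which pathwise uniqueness fails under Brownian noise and some fractional Brownian noises; see also \cite{LZ}. They list the stable case as an open problem.

\medskip\noindent
{\bf Contribution:} We prove strong well-posedness of \eqref{DD} at $\beta=1-\alpha/2$, and disprove it for all $\beta<1-\alpha/2$ when $d\ge2$. The idea of separating two solutions one scale after another, through fluctuations of central limit size, comes from \cite{HR}. Our drift is deterministic and autonomous, so the fluctuations must come from the noise. We extract them by reversing pieces of its path. We also extend the result of \cite{Ha}, for $\alpha<1$, to a Dini class at the exponent $1-\alpha$.

\subsubsection{Weak well-posedness}
Tanaka, Tsuchiya and Watanabe \cite{TTW} showed that weak uniqueness can fail for $\beta<1-\alpha$. At $\beta=1-\alpha$, Zhao \cite{Zh} proved weak uniqueness for law-independent drifts with small local seminorm, under a condition on $\nu$ that excludes the cylindrical process.

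\medskip\noindent
{\bf Contribution:} For every noise satisfying {\bf(ND)}, uniqueness in law for \eqref{MV} fails at $\beta=1-\alpha$. A Dini condition restores it, also for \eqref{DD}.

\subsubsection{Numerical approximations}
For irregular kernels, rates of propagation of chaos are known for Brownian noise (for example \cite{Ho}), for fractional Brownian noise \cite{GLM}, and in the weak sense for stable noise with $\alpha>1$ \cite{Ca}. For $\alpha<1$ and $\beta>1-\alpha/2$, the paper \cite{HRW} gives strong convergence in $N$ without a rate. It also gives the $L^p$-rate $h^{1/p}$, $p\ge2$, for the Euler scheme of the limit equation.

\medskip\noindent
{\bf Contribution:} We obtain the joint rate $N^{-1/2}+h^\beta$ in every $L^p$, for all $\beta>1-\alpha$ and all initial laws. The power of $N$ is optimal.

\subsection{Main results}
By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega=1$ on $[1,\infty)$. Set
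$$
\|f\|_\omega:=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)},\qquad
\|\mu-\tilde\mu\|_{\omega,\var}:=\sup_{\|\varphi\|_\omega\le1}\Big|\int\varphi\,\dif(\mu-\tilde\mu)\Big| .
$$
We use the following two conditions.

\medskip\noindent
{\bf(H$^\omega$)} The drift $b$ is Borel and, for some $c_0$ and all $t,x,\mu,\tilde\mu$,
$$\|b(t,\cdot,\mu)\|_\omega\le c_0,\qquad |b(t,x,\mu)-b(t,x,\tilde\mu)|\le c_0\|\mu-\tilde\mu\|_{\omega,\var}.$$
{\bf(D)}\quad $\int_0^1\omega(r)\,r^{\alpha-2}\dif r<\infty$.

\medskip
For $\omega(r)=r^\beta\wedge1$ we write {\bf(H$^\beta$)}; this is the hypothesis of \cite{HRW}. In that case {\bf(D)} means $\beta>1-\alpha$. Condition {\bf(D)} also allows $\omega(r)\asymp r^{1-\alpha}|\log r|^{-2}$ near $0$. The drift $K*\mu$ satisfies {\bf(H$^\omega$)} whenever $\|K\|_\omega<\infty$.

A weak solution is an adapted process that satisfies the integral form of the equation on a stochastic basis on which $L$ is an $(\sF_t)$-L\'evy process. It is strong if it is adapted to the completed filtration of $(X_0,L)$. An equation is \emph{weakly well-posed} if, for every initial law, a weak solution exists and is unique in law. It is \emph{strongly well-posed} if, in addition, pathwise uniqueness holds and a strong solution exists.

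\subsubsection{Well-posedness}

\begin{theorem}[Exact thresholds]\label{T1}
Let $\beta\in(0,1)$.
\begin{enumerate}[\rm(i)]
\item DDSDE \eqref{DD} is weakly well-posed for all $b$ satisfying {\bf(H$^\beta$)} if and only if $\beta>1-\alpha$.
\item For $d\ge2$, it is strongly well-posed for all such $b$ if and only if $\beta\ge1-\alpha/2$. For $d=1$, this holds if and only if $\beta>1-\alpha$.
\item Equation \eqref{MV} is well-posed for all $K\in\bC^\beta$, in either sense, if and only if $\beta>1-\alpha$.
\end{enumerate}
\end{theorem}

Since the H\"older spaces are nested, Theorem \ref{T1} follows at once from the next two theorems.

\begin{theorem}[Well-posedness]\label{T2}
Under {\bf(H$^\omega$)} and {\bf(D)}, DDSDE \eqref{DD} is weakly well-posed. It is strongly well-posed if, in addition, one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\omega(r)\lesssim r^{1-\alpha/2}$;
\item $b(t,x,\mu)=(K*\mu)(x)$ with $\|K\|_\omega<\infty$;
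\item $d=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Counterexamples]\label{T3}
\leavevmode
\begin{enumerate}[\rm(i)]
\item For every $d\ge1$ there is $K\in\bC^{1-\alpha}$ such that \eqref{MV}, with initial law $\frac12(\delta_0+\delta_{4\be_1})$, has two weak solutions whose marginals differ at all small times $t>0$.
\item For every $d\ge2$ there is a divergence-free field $b\in\bigcap_{\beta<1-\alpha/2}\bC^\beta(\R^d;\R^d)$ such that
\begin{align}\label{aut}
\dif X_t=b(X_t)\dif t+\dif L_t,\qquad X_0=0,
\end{align}
has a unique weak solution and no strong solution. Moreover, there are two solutions, on one stochastic basis and with the same noise, which almost surely coincide on no interval $[0,t]$ with $t>0$.
\end{enumerate}
\end{theorem}

The example in (i) uses a large kernel, two atoms, and the dependence on the law. We do not settle the case $\beta=1-\alpha$ when the initial law is restricted to a single Dirac mass. Nor do we answer the question in \cite{Zh} about law-independent drifts in $\bC^{1-\alpha}$.

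\subsubsection{Numerical approximations}
Let $\xi_1,\dots,\xi_N$ be i.i.d.\ $\sF_0$-measurable variables with an arbitrary law $\mu_0$. Let $(L^{(1)},\dots,L^{(N)})$ be an $(\sF_t)$-L\'evy process made of independent copies of $L$. Put $\pi_h(t):=h\lfloor t/h\rfloor$ for $h\in(0,1)$, and $\pi_0(t):=t$. Consider
\begin{align}\label{PS}
Z^i_t=\xi_i+\frac1N\sum_{j=1}^N\int_0^tK\big(Z^i_{\pi_h(s)}-Z^j_{\pi_h(s)}\big)\dif s+L^{(i)}_t,\qquad 1\le i\le N.
\end{align}
For $h=0$ this is the particle system, and for $h>0$ it is its Euler scheme.

\begin{theorem}[Strong approximation]\label{T4}
Assume {\bf(D)} and $\|K\|_\omega<\infty$. Let $Z$ be any adapted solution of \eqref{PS}, and let $X^i$ be the strong solution of \eqref{MV} with data $(\xi_i,L^{(i)})$. For every $p\ge1$ there is a constant $c$, independent of $N$, $h$ and $\mu_0$, such that
$$
\max_{i\le N}\Big\|\sup_{t\le T}|Z^i_t-X^i_t|\Big\|_{L^p(\Omega)}\le c\,\big(N^{-1/2}+\omega(h)\big).
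$$
\end{theorem}

\subsection*{Structure of the paper}
Section \ref{S2} collects standard tools, and Section \ref{S3} contains the PDE estimates. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\subsection*{Conventions and notations}
We write $A\lesssim B$ for $A\le cB$, where $c$ may change from line to line. The vectors $\be_i$ form the standard basis, and $L^i$ is the $i$th coordinate of $L$. The space of bounded $\beta$-H\"older functions is $\bC^\beta$. We set $\delta_zf:=f(\cdot+z)-f$, so that the generator of $L$ is $\sL f=\int\delta_zf\,\nu(\dif z)$. The compensated jump measure of $L$ is $\widetilde N$. Convolution in time is $(k\star g)(t):=\int_0^tk(t-s)g(s)\dif s$. Finally, $f^\eps$ is a spatial mollification of $f$ at scale $\eps$, so that $\|f^\eps\|_\omega\le\|f\|_\omega$ and $\|f^\eps-f\|_\infty\le\omega(\eps)\|f\|_\omega$.

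\section{Preliminary}\label{S2}

\subsection{Littlewood--Paley blocks}
Let $\cR_jf=h_j*f$, $j\ge-1$, be the usual dyadic blocks, with even kernels $h_j$. Put $\tR_j:=\cR_{j-1}+\cR_j+\cR_{j+1}$, where $\cR_{-2}:=0$. Then $\tR_j\cR_j=\cR_j$. For $j\ge1$ the kernel of $\tR_j$ is $2^{jd}\tilde h(2^j\cdot)$, where $\tilde h$ is a Schwartz function with integral zero. We use Bernstein's inequality $\|\nabla\cR_jf\|_\infty\lesssim2^j\|\cR_jf\|_\infty$, and the equivalence $\|f\|_{\bC^s}\asymp\sup_j2^{js}\|\cR_jf\|_\infty$ for non-integer $s>0$; see \cite[Chapter 2]{BCD}.

By concavity,
\begin{align}\label{conc}
\omega(r)\le\omega(\rho)(1+r/\rho),\qquad r\ge0,\ \rho>0.
\end{align}
Hence $\|\cR_jf\|_\infty+\|\tR_jf\|_\infty\lesssim\omega(2^{-j})\|f\|_\omega$. Condition {\bf(D)} is equivalent to
$$\sum_j\kappa_j<\infty,\qquad\text{where }\kappa_j:=2^{j(1-\alpha)}\omega(2^{-j}).$$
The commutator $[\cR_j,b\cdot\nabla]u(x)=\int h_j(x-y)(b(y)-b(x))\cdot\nabla u(y)\dif y$ satisfies
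\begin{align}\label{comm}
\|[\cR_j,b\cdot\nabla]u\|_\infty\lesssim\min\big\{\omega(2^{-j})\|b\|_\omega\|\nabla u\|_\infty,\ \|\nabla b\|_\infty\|u\|_\infty\big\}.
\end{align}
The first bound follows from \eqref{conc}, and the second from an integration by parts in $y$.

\subsection{Stable processes and compactness}
We refer to \cite{Sa} for the basic facts. Since $\alpha<1$, the process $L$ is the sum of its jumps. By {\bf(ND)}, $L_t$ has a density $p_t$, and each coordinate $\ell=L^i$ is a nontrivial symmetric $\alpha$-stable process on $\R$. There is $c_*$ such that, for all $r,t>0$,
\begin{align}\label{env}
\P\Big(\sup_{s\le t}|\ell_s|>r\Big)\le c_*tr^{-\alpha},\qquad
\P\Big(\inf_{s\ge t}|\ell_s|<r\Big)\le c_*\big(rt^{-1/\alpha}\big)^{1-\alpha}.
\end{align}
The first bound is L\'evy's maximal inequality combined with the tail of $\ell_t$. For the second, $|x|^{\alpha-1}$ is a multiple of the Green function of $\ell$. Thus $(|\ell_s|^{\alpha-1})_{s\ge t}$ is a nonnegative supermartingale with initial mean $ct^{(\alpha-1)/\alpha}$, and Doob's inequality applies.

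\begin{lemma}[Compactness]\label{cpt}
For each $n$, let $L^n$ be an $(\sF^n_t)$-L\'evy process with the law of $L$, and let $D^n$ be an adapted $\R^m$-valued process. Suppose that the paths of the $D^n$ have a common Lipschitz constant and that $D_0^n$ converges in law. Then a subsequence can be realized on one probability space so that $D^n\to D$ locally uniformly a.s., and $L^n_{t_n}\to L_t$ a.s.\ whenever $t_n\to t$. Moreover, $L$ is a L\'evy process for the filtration of $(D,L)$.

In particular, \eqref{DD} has a weak solution if $b$ is bounded, Borel, and continuous in $(x,\mu)$ for the weak topology.
\end{lemma}

\begin{proof}
The pairs are tight in the product of the uniform and Skorokhod spaces. Apply Skorokhod's representation theorem, and recall that $L$ has no fixed jump time. Independence of $L^n_t-L^n_s$ from the past passes to the limit through finite-dimensional distributions. For the last claim, let $X^n$ be the Euler scheme with drift $b(t,X^n_{\pi_{1/n}(t)},\mu^n_{\pi_{1/n}(t)})$. Take $D^n=X^n-L^n$ and use dominated convergence.
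\end{proof}

\subsection{Gronwall's inequality of Volterra-type}

\begin{lemma}\label{vol}
Let $0\le k\in L^1(0,T)$. Then $\bar k:=\sum_{n\ge1}k^{\star n}$ belongs to $L^1(0,T)$. If $f,g\ge0$, $g$ is bounded and $g\le f+k\star g$, then $g\le f+\bar k\star f$. In particular, $g\le a\bar k$ when $f=ak$ for a constant $a$.
\end{lemma}

\begin{proof}
Choose $\lambda\ge0$ with $\int_0^T\e^{-\lambda t}k(t)\dif t\le1/2$. Then $\|k^{\star n}\|_{L^1(0,T)}\le\e^{\lambda T}2^{-n}$. Now iterate the inequality for $g$.
\end{proof}

\section{Regularity of supercritical PDEs}\label{S3}

In this section {\bf(D)} holds, and $b=b_t(x)$ satisfies $\sup_t\|b_t\|_\omega\le B$. We also assume that $b$ is \emph{smooth}, meaning that all its spatial derivatives are bounded. Constants depend only on $d,\nu,\omega,B,T$, and not on these derivatives.

Let $P_{s,t}$ be the transition operators of $\dif X_t=b_t(X_t)\dif t+\dif L_t$. For bounded smooth $\varphi$ and $f$, the function $u(s)=P_{s,t}\varphi+\int_s^tP_{s,r}f_r\dif r$ is the unique bounded smooth solution of
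\begin{align}\label{PDE}
\partial_su+\sL u+b\cdot\nabla u+f=0\quad\text{for a.e. }s<t,\qquad u(t)=\varphi .
\end{align}

\begin{theorem}\label{reg}
There are $k_1\in L^1(0,T)$ and $T_0>0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\|\nabla P_{s,t}\varphi\|_\infty\le k_1(t-s)\|\varphi\|_\omega$.
\item If $\varphi=0$, $f=b$ and $t-s\le T_0$, then the vector-valued solution of \eqref{PDE} satisfies $\|\nabla u(s)\|_\infty\le1/2$ and $\|\cR_ju(s)\|_\infty\lesssim2^{-j\alpha}\omega(2^{-j})$ for all $j$.
\end{enumerate}
\end{theorem}

As in \cite{CZZ,HRW}, we estimate each block separately. We obtain the decay of a block by freezing the drift along the deterministic flow, a device used in \cite{Ku,CMP}.

\begin{lemma}\label{half}
There are $a>0$ and $j_0\ge1$ such that, with $\tau_j:=a2^{-j\alpha}$,
$$\|P_{s,s+\tau_j}\tR_jf\|_\infty\le\tfrac12\|f\|_\infty,\qquad j\ge j_0,\quad s+\tau_j\le T.$$
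\end{lemma}

\begin{proof}
Let $\|f\|_\infty\le1$ and $v=\tR_jf$. By scaling, and since $\int\tilde h=0$,
$$
\sup_y|\E v(y+L_{\tau_j})|\le\|p_a*\tilde h\|_{L^1}\le\int|\tilde h(y)|\,\|p_1(\cdot-a^{-1/\alpha}y)-p_1\|_{L^1}\dif y .
$$
Fix $a$ so large that the right side is at most $1/4$.

Let $X$ start from $x$ at time $s$, and let $\dot\theta_r=b_r(\theta_r)$ with $\theta_s=x$. Let $M$ and $S$ be the suprema over $[s,s+\tau_j]$ of $|X_r-\theta_r-(L_r-L_s)|$ and $|L_r-L_s|$. Then $M\le\tau_jB\,\omega(M+S)$, so \eqref{conc} gives
$$2^jM\le aB\kappa_j(1+2^jM+2^jS).$$
Since $\kappa_j\to0$, for large $j$ we get $2^jM\le2aB\kappa_j(1+2^jS)$. We have $\|v\|_\infty\lesssim1$ and $\|\nabla v\|_\infty\lesssim2^j$. Therefore
$$
|\E v(X_{s+\tau_j})-\E v(\theta_{s+\tau_j}+L_{\tau_j})|\lesssim\E\big[1\wedge\kappa_j(1+2^jS)\big].
$$
The law of $2^jS$ does not depend on $j$, so the right side tends to zero.
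\end{proof}

Put $\cE_j(t):=2^{-t/\tau_j}$. We shall use the following elementary fact twice. Suppose $y,F\ge0$ satisfy $y(t)\le y_0+\int_0^tF$ on $[0,T]$. If $j\ge j_0$, suppose also that $y(t)\le\frac12y(t-\tau_j)+\int_{t-\tau_j}^tF$ for $t\ge\tau_j$. Iteration then gives, uniformly in $j\ge-1$,
\begin{align}\label{iter}
y\lesssim y_0\cE_j+\cE_j\star F .
\end{align}
Define
$$k(t):=\sum_j2^j\omega(2^{-j})\cE_j(t).$$
Then $\|k\|_{L^1(0,\infty)}\lesssim\sum_j\kappa_j<\infty$.

\begin{proof}[Proof of Theorem \ref{reg}]
The block $\cR_ju$ solves \eqref{PDE} with source $F_j:=[\cR_j,b\cdot\nabla]u+\cR_jf$. Thus, for $s\le s'\le t$,
$$\cR_ju(s)=P_{s,s'}\tR_j\cR_ju(s')+\int_s^{s'}P_{s,r}F_j(r)\dif r .$$
Lemma \ref{half}, \eqref{iter} in reversed time, and \eqref{comm} yield
\begin{align}\label{block}
\|\cR_ju(s)\|_\infty\lesssim\omega(2^{-j})\Big(\cE_j(t-s)\|\varphi\|_\omega+\int_s^t\cE_j(r-s)\big(\|\nabla u(r)\|_\infty+\|f_r\|_\omega\big)\dif r\Big).
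\end{align}
Multiply by $2^j$ and sum over $j$:
$$
\|\nabla u(s)\|_\infty\lesssim k(t-s)\|\varphi\|_\omega+\int_s^tk(r-s)\big(\|\nabla u(r)\|_\infty+\|f_r\|_\omega\big)\dif r .
$$
When $f=0$, Lemma \ref{vol} gives (i). In case (ii), the finite number $G:=\sup_{t-s\le T_0}\|\nabla u(s)\|_\infty$ satisfies $G\lesssim(G+B)\int_0^{T_0}k$. Hence $G\le1/2$ for small $T_0$, and the block estimate follows from \eqref{block}.
\end{proof}

The same lemma gives regularity of the law.

\begin{lemma}\label{law}
Let $X$ solve the SDE with drift $b$ and any initial law. Put $m_j(t):=\sup_{\|f\|_\infty\le1}|\E\cR_jf(X_t)|$ and $\Lambda(t):=\|\nabla b_t\|_\infty$. Then $m_j\lesssim\cE_j+\cE_j\star\Lambda$.
\end{lemma}

\begin{proof}
Clearly $m_j\lesssim1$. Let $j\ge j_0$, $t\ge\tau_j$, $\|f\|_\infty\le1$ and $w(r):=P_{r,t}\tR_jf$. Then $\|w(r)\|_\infty\lesssim1$, $\|w(t-\tau_j)\|_\infty\le1/2$ and $\cR_jw(t)=\cR_jf$. Moreover,
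$$(\partial_r+\sL+b\cdot\nabla)\cR_jw=-[\cR_j,b\cdot\nabla]w.$$
It\^o's formula and the second bound in \eqref{comm} give $m_j(t)\le\frac12m_j(t-\tau_j)+c\int_{t-\tau_j}^t\Lambda$. Now apply \eqref{iter}.
\end{proof}

\section{Well-posedness of supercritical DDSDEs}\label{S4}

\subsection{Stability for law-independent drifts}
The next lemma extends \cite[Theorem 4.1]{HRW} to moduli satisfying {\bf(D)}, by the same duality argument.

\begin{lemma}\label{stab}
Assume {\bf(D)} and $\|b_t\|_\omega,\|\tilde b_t\|_\omega\le B$ for all $t$. Let $X,\tilde X$ be weak solutions with drifts $b,\tilde b$ and a common initial law. Then their marginals satisfy
$$\|\mu_t-\tilde\mu_t\|_{\omega,\var}\le\int_0^tk_1(t-s)\|b_s-\tilde b_s\|_\infty\dif s .$$
If $b=\tilde b$, the two processes have the same law.
\end{lemma}

\begin{proof}
Let $P^\eps$ correspond to $b^\eps$, let $\varphi$ be bounded and smooth, and put $u_\eps(s):=P^\eps_{s,t}\varphi$. By It\^o's formula,
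\begin{align}\label{dual}
\E[\varphi(\tilde X_t)\mid\sF_s]=u_\eps(s,\tilde X_s)+\E\Big[\int_s^t\big((\tilde b-b^\eps)\cdot\nabla u_\eps\big)(r,\tilde X_r)\dif r\,\Big|\,\sF_s\Big].
\end{align}
The same identity holds for $(X,b)$, and there the last term is $O(\omega(\eps))$ by Theorem \ref{reg}(i). Take $s=0$, subtract the expectations and let $\eps\to0$. This gives the estimate.

If $b=\tilde b$, then for either process \eqref{dual} expresses $\E\prod_{i\le n}\varphi_i(X_{t_i})$ as the limit of $\E[u_\eps(t_{n-1},X_{t_{n-1}})\prod_{i<n}\varphi_i(X_{t_i})]$. By induction on $n$, the finite-dimensional distributions agree.
\end{proof}

\subsection{Weak and strong solutions}

\begin{proof}[Proof of Theorem \ref{T2}]
{\bf(Weak well-posedness)} By Skorokhod's representation theorem, weak convergence implies convergence in $\|\cdot\|_{\omega,\var}$. So Lemma \ref{cpt} gives existence. For two solutions, $y(t):=\|\mu_t-\tilde\mu_t\|_{\omega,\var}$ satisfies $y\le c_0k_1\star y$ by Lemma \ref{stab}. Hence $y=0$. Both processes then solve the SDE with the frozen drift $b_t:=b(t,\cdot,\mu_t)$, so they have the same law.

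By the Yamada--Watanabe theorem \cite{Kur}, it remains to prove pathwise uniqueness for the frozen SDE.

\medskip\noindent
{\bf(Case (a))} Let $X,Y$ be solutions with the same noise and with $X_0=Y_0$. Their difference is bounded. Apply Theorem \ref{reg}(ii) to $b^\eps$, with the modulus $r^{1-\alpha/2}\wedge1$ and terminal time $T_0$. This gives $u$ with
$$\|\nabla u(s)\|_\infty\le\tfrac12,\qquad\|u(s)\|_{\bC^{1+\alpha/2}}\lesssim1,$$
uniformly in $\eps$ and $s\le T_0$. For $\Phi_t(x):=x+u(t,x)$, It\^o's formula gives
$$
\Phi_t(X_t)-\Phi_t(Y_t)=\int_0^t\!\!\int\big[\delta_zu(s,X_{s-})-\delta_zu(s,Y_{s-})\big]\widetilde N(\dif s,\dif z)+O(\eps^{1-\alpha/2}).
$$
With $\rho=|x-y|$, we have
$$|\delta_zu(s,x)-\delta_zu(s,y)|\lesssim\min\{|z|\rho^{\alpha/2},\ \rho|z|^{\alpha/2},\ \rho\}.$$
Use these three bounds on $\{|z|\le\rho\wedge1\}$, $\{\rho\wedge1<|z|\le1\}$ and $\{|z|>1\}$ respectively. Then
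$$
\int|\delta_zu(s,x)-\delta_zu(s,y)|^2\nu(\dif z)\lesssim\psi(\rho^2),\qquad\psi(v):=v\log(\e+1/v).
$$
The function $\psi$ is increasing and concave, and $|\Phi_t(x)-\Phi_t(y)|\ge\rho/2$. Apply It\^o's isometry and Jensen's inequality, and let $\eps\to0$. For $y(t):=\E|X_t-Y_t|^2$ we obtain
$$y(t)\lesssim\int_0^t\psi(y(s))\dif s .$$
Since $\int_{0+}\dif v/\psi(v)=\infty$, Osgood's lemma gives $y=0$ on $[0,T_0]$. Repeating the argument on successive intervals covers $[0,T]$. The same logarithmic margin is used for diffusions in \cite{FZ}.

\medskip\noindent
{\bf(Case (b))} Let $\mu^{(\eps)}$ be the marginal flow for the kernel $K^\eps$, with the same initial law. The drift $K^\eps*\mu^{(\eps)}_t$ is smooth; let $\Lambda(t)$ be its Lipschitz constant. Since $\cR_j(K^\eps*\mu^{(\eps)}_t)=(\cR_j\tR_jK^\eps)*\mu^{(\eps)}_t$, Lemma \ref{law} gives
$$\Lambda\lesssim\sum_j2^j\omega(2^{-j})m_j\lesssim k+k\star\Lambda .$$
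By Lemma \ref{vol}, $\Lambda\le k_2$ for some $k_2\in L^1(0,T)$ independent of $\eps$ and $\mu_0$. Lemmas \ref{stab} and \ref{vol} give $\|\mu^{(\eps)}_t-\mu_t\|_{\omega,\var}\lesssim\omega(\eps)$. Letting $\eps\to0$, we obtain
\begin{align}\label{lip}
|(K*\mu_t)(x)-(K*\mu_t)(y)|\le k_2(t)|x-y| .
\end{align}
Pathwise uniqueness follows from Gronwall's inequality.

\medskip\noindent
{\bf(Case (c))} This argument is classical. The difference $X-Y$ of two solutions is absolutely continuous, so $X\vee Y=Y+(X-Y)^+$ also solves the frozen SDE. By Lemma \ref{stab}, the processes $X$, $Y$ and $X\vee Y$ have the same law. Hence $X=Y$.
\end{proof}

\section{Ill-posedness beyond the thresholds}\label{S5}

\subsection{Failure of uniqueness in law at $\beta=1-\alpha$}
We use two clouds of particles whose forces cancel by symmetry. We then show that an arbitrarily small relative displacement of the clouds sustains itself.

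\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $\beta=1-\alpha$. Define $g(x)=\mathrm{sgn}(x)|x|^\beta$ for $|x|\le2$, and extend it by $g(x+4)=-g(x)$. Then $g$ is odd and bounded, and $|g(x)-g(y)|\le2|x-y|^\beta$. With $c_*$ from \eqref{env}, put
$$
c_1:=3^{-1/\alpha},\qquad c_2:=\frac{\alpha\beta c_1}{32},\qquad Q:=\Big(\frac{4\alpha}{c_2}\Big)^{1/\alpha},\qquad A:=\frac{64c_*Q^\beta}{\beta c_1c_2},
$$
and define $K(x):=-2Ag(x_1)\be_1$.

Since $K(x)+K(x-4\be_1)=0$, the process $X_0+L$ is a solution, with $K*\mu_t\equiv0$. We construct a second solution with $(K*\mu_t)(0)\ne0$.

\medskip\noindent
{\bf(Step 1) Reduction.} Let $\ell=L^1$ and $G_x(y):=g(x+y)-g(x-y)$. For $r\ge0$, consider the scalar equation
\begin{align}\label{Y}
Y_t=\ell_t+D_t,\qquad D_t=r+\int_0^tv_s(Y_s)\dif s,\qquad v_t(x):=A\,\E G_x(Y_t).
\end{align}
By Lemma \ref{cpt}, it has a weak solution on a basis carrying $L$. The function $v$ is jointly continuous. It is even in $x$ and satisfies $v_t(x+4)=-v_t(x)$, so $v_t(4-x)=-v_t(x)$.

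Suppose $r=0$, and toss an independent fair coin at time $0$. On heads set $(X,L'):=(L+D\be_1,L)$. On tails set $(X,L'):=(4\be_1-L-D\be_1,-L)$. Then $L'$ is a L\'evy process with the law of $L$ for the enlarged filtration. In both cases $\dif X_t=v_t(X^1_t)\be_1\dif t+\dif L'_t$, and
$$(K*\mu_t)(x)=-A\,\E[g(x_1-Y_t)+g(x_1-4+Y_t)]\,\be_1=v_t(x_1)\be_1 .$$
So $X$ solves \eqref{MV} with the required initial law. It remains to find a solution of \eqref{Y} with $r=0$ and $v_t(0)>0$ for small $t>0$.

\medskip\noindent
{\bf(Step 2) An upper bound.} Let $r>0$ and $\sigma(t):=(r^\alpha+c_2At)^{1/\alpha}$, so that $\sigma'=A\beta c_1\sigma^\beta/32$. Since $G_x$ is odd and $\ell_t$ is symmetric,
\begin{align}\label{vt}
v_t(x)=A\,\E\big[G_x(\ell_t+D_t)-G_x(\ell_t)\big].
\end{align}
Hence $\|v_t\|_\infty\le4A\|D_t\|_{L^\infty(\Omega)}^\beta$. Comparison with the corresponding ODE gives
$$|D_t|\le(r^\alpha+4\alpha At)^{1/\alpha}\le Q\sigma(t).$$
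Fix $T_1\in(0,T]$ such that $Q\sigma(T_1)\le1/2$ for all small $r$.

\medskip\noindent
{\bf(Step 3) A lower bound.} Call $t\in[0,T_1]$ \emph{good} if
$$v_t(x)>0\ \text{ for }|x|\le1,\qquad\text{and}\qquad v_t(x)>\sigma'(t)\ \text{ for }|x|\le2\sigma(t).$$
We claim that if all $s<t$ are good, then, with $\sigma=\sigma(t)$,
\begin{align}\label{low}
v_t(x)\ge\tfrac14A\beta c_1\,\sigma\,(|x|+2\sigma)^{-\alpha},\qquad|x|\le1 .
\end{align}
For $|x|\le2\sigma$ the right side is at least $2\sigma'(t)$, so \eqref{low} makes $t$ good. The set of good times is open by continuity. The claim therefore implies \eqref{low} on all of $[0,T_1]$.

To prove the claim, let $S:=\sup_{s\le t}|\ell_s|$, $E:=\{S\le1/2\}$ and $F:=\{S\le\sigma(t/2)\}\subset E$. By \eqref{env},
$$\P(E^c)\le\frac{2c_*\sigma^\alpha}{c_2A},\qquad\P(F^c)\le\frac{2c_*}{c_2A}\le\frac12 .$$
On $E$ we have $|Y_s|\le1$ for $s\le t$. So $D$ is nondecreasing on $[0,t]$, and $D\ge r$ there.

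On $F$ we compare $D$ with $w(s):=r+\sigma(s)-\sigma(t/2)\le\sigma(s)$ on $[t/2,t]$. We have $D_{t/2}\ge w(t/2)$. Whenever $s<t$ and $D_s\le w(s)$, we have $|Y_s|\le2\sigma(s)$, and hence $v_s(Y_s)\ge w'(s)$. Therefore $D_t\ge w(t)$. By superadditivity of $u\mapsto u^{1/\alpha}$,
$$D_t\ge w(t)\ge r+(c_2At/2)^{1/\alpha}\ge c_1\sigma\qquad\text{on }F.$$

Let $|x|\le1$. Both $g(x+\cdot)$ and $-g(x-\cdot)$ increase on $[-1,1]$, so the integrand in \eqref{vt} is nonnegative on $E$. On $F$ it is at least
$$g(x+\ell_t+c_1\sigma)-g(x+\ell_t)\ge\beta c_1\sigma(|x|+2\sigma)^{-\alpha}.$$
On $E^c$ it is at least $-4(Q\sigma)^\beta$. Since $\alpha+\beta=1$, we obtain
$$
\frac{v_t(x)}A\ge\frac{\beta c_1}2\sigma(|x|+2\sigma)^{-\alpha}-\frac{8c_*Q^\beta}{c_2A}\sigma
=\frac{\beta c_1}2\sigma(|x|+2\sigma)^{-\alpha}-\frac{\beta c_1}8\sigma .
$$
As $(|x|+2\sigma)^{-\alpha}\ge1/2$, this proves \eqref{low}.

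\medskip\noindent
{\bf(Step 4) Conclusion.} Let $r\to0$ and apply Lemma \ref{cpt}. The limit solves \eqref{Y} with $r=0$. By \eqref{low}, it satisfies $v_t(0)\gtrsim t^{\beta/\alpha}>0$ on $(0,T_1]$.
\end{proof}

\subsection{Failure of pathwise uniqueness for $\beta<1-\alpha/2$}
The drift is a sum of shears of alternating direction, placed in strips at widely separated distances from the axes. As the solution leaves the origin, it meets them one at a time, in order of decreasing frequency. Each shear turns a separation at its own wavelength into a separation at the next one.

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
{\bf(Step 1) The drift.} For real $z\ge1$ and integer $n$, put
$$
r_z:=2^{-z^2},\qquad t_z:=r_z^\alpha,\qquad\lambda_n:=2^{n^3},\qquad a_n:=2^{4n^2}\lambda_n^{\alpha/2-1}.
$$
Let $i_n\in\{1,2\}$ have the parity of $n$. Throughout, $n\ge n_0$ for a sufficiently large $n_0$. In particular, we may assume that
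\begin{align}\label{gap}
\frac8{\lambda_n}+\sum_{k\ge n}a_k\le r_{n+2}<r_z-r_{z+0.05}\qquad\text{for }z\in[n-1,n+1.5].
\end{align}
Choose smooth $\chi_n:\R\to[0,1]$ with $|\chi_n'|\le\lambda_n$, equal to $1$ on $\{r_{n+0.7}\le|x|\le r_{n+0.3}\}$ and supported in $\{r_{n+0.8}\le|x|\le r_{n+0.2}\}$. Define
$$
f_n(x):=a_n\chi_n(x)\sin(\lambda_nx),\qquad b_n(x):=f_n(x_{i_n})\,\be_{i_{n-1}},\qquad b:=\sum_{n\ge n_0}b_n .
$$
Each $b_n$ is divergence-free, and $\|b_n\|_{\bC^\beta}\lesssim a_n\lambda_n^\beta$. These norms are summable for every $\beta<1-\alpha/2$. By Theorem \ref{T2}, equation \eqref{aut} has a unique weak solution.

Fix $m>n_0$. Let $X^m,Y^m$ solve the SDE with the smooth drift $\sum_{n_0\le n\le m}b_n$ and the same noise $L$, starting from $0$ and $\pi\lambda_m^{-1}\be_{i_m}$. We shall prove that, uniformly in $m$,
\begin{align}\label{sep}
\P\big(|X^m_{t_{n+1}}-Y^m_{t_{n+1}}|\ge2n^{-2}\lambda_n^{-1}\big)\ge1-c/n,\qquad n_0\le n\le m .
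\end{align}

\medskip\noindent
{\bf(Step 2) Only one shear acts at a time.} Let $\Omega_n$ be the event that, for $i=1,2$ and all $z\in[n,n+1]$,
$$\sup_{s\le t_z}|L^i_s|\le r_{z-0.1}\qquad\text{and}\qquad\inf_{s\ge t_z}|L^i_s|\ge r_{z+0.1}.$$
By monotonicity, it occurs if the same inequalities hold with $0.05$ in place of $0.1$ at the $21$ points $z=n,n+0.05,\dots,n+1$. So \eqref{env} gives $\P(\Omega_n^c)\lesssim2^{-cn}$ for some $c>0$.

Let $\hat X,\hat Y$ have the same initial points and noise as $X^m,Y^m$, but the following drift: $0$ on $[0,t_{m+1}]$, and $b_n$ on $I_n:=(t_{n+1},t_n]$ for $n_0\le n\le m$. By \eqref{gap},
\begin{align}\label{disp}
|\hat X_t-L_t|\vee|\hat Y_t-L_t|\le r_{n+2}-4/\lambda_n,\qquad t\le t_n .
\end{align}
On $\Omega_n$ and for $t\in I_n$, the first two coordinates of $\hat X_t$ and $\hat Y_t$ therefore have absolute values in $(r_{n+1.15},r_{n-0.15})$. There all $b_k$ with $k\ne n$ vanish. On $\Omega_m$ and for $t\le t_{m+1}$, these absolute values are below $r_{m+0.85}$, so all $b_k$ with $k\le m$ vanish. Uniqueness for Lipschitz drifts now gives
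\begin{align}\label{same}
(X^m,Y^m)=(\hat X,\hat Y)\ \text{ on }[0,t_n],\quad\text{on the event }\bigcap_{n\le k\le m}\Omega_k .
\end{align}

\medskip\noindent
{\bf(Step 3) From one scale to the next.} Let $R:=\hat X-\hat Y$ and $s_n:=|\sin(\lambda_nR^{i_n}_{t_{n+1}}/2)|$. Then $s_m=1$. We claim that
\begin{align}\label{step}
\P\big(s_n\ge n^{-2},\ s_{n-1}<(n-1)^{-2}\big)\lesssim n^{-2},\qquad n_0<n\le m .
\end{align}
Write $\P'$ and $\E'$ for conditioning on $\sF_{t_{n+1}}$, and work on $\{s_n\ge n^{-2}\}$. Put $i=i_n$. On $I_n$ the $i$th coordinates have no drift, so $R^i$ is constant. We have $s_{n-1}=|\sin(\Psi/2)|$, where
$$
\Psi:=\lambda_{n-1}R^{i_{n-1}}_{t_{n+1}}+\lambda_{n-1}\int_{I_n}\big[f_n(\hat X^i_s)-f_n(\hat Y^i_s)\big]\dif s .
$$
Under $\P'$, this is a functional of the increments of $L^i$ on $I_n$.

Let $J:=(n-1)^2$. The Fej\'er kernel $\sum_{|q|<J}(1-|q|/J)\e^{\mathrm iqx}$ is nonnegative, and it is at least $4J/\pi^2$ when $|\sin(x/2)|<1/J$. Hence
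\begin{align}\label{fej}
\P'(s_{n-1}<1/J)\lesssim\frac1J+\max_{1\le q<J}|\E'\e^{\mathrm iq\Psi}| .
\end{align}

Let $\tau:=\lambda_n^{-\alpha}$ and $M:=\lceil t_{n+1}/\tau\rceil$. Choose consecutive blocks $[\theta_k,\theta_k+\tau]$, $1\le k\le M$, inside $[t_{n+0.55},t_{n+0.45}]$. The processes
$$\ell^k_u:=\lambda_n(L^i_{\theta_k+\tau u}-L^i_{\theta_k}),\qquad u\in[0,1],$$
are independent copies of $L^i$ on $[0,1]$. The reversed path $\tilde\ell^k_u:=\ell^k_1-\ell^k_{(1-u)-}$ has the same law and the same endpoint as $\ell^k$. Reversing any set of blocks therefore preserves the conditional law of $L^i$, and leaves its path outside those blocks unchanged.

Let $U_k$ be the contribution of the $k$th block to $\Psi$, and let $\tilde U_k$ be its value after reversal. Averaging over all $2^M$ sets of blocks gives
\begin{align}\label{prod}
|\E'\e^{\mathrm iq\Psi}|\le\E'\prod_{k=1}^MC_k,\qquad C_k:=\big|\cos\big(q(U_k-\tilde U_k)/2\big)\big| .
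\end{align}

Let $A_k:=\{r_{n+0.65}\le|L^i_{\theta_k}|\le r_{n+0.35}\}$, which contains $\Omega_n$. Let $\phi:=\lambda_n(\hat X^i_{\theta_k}+\hat Y^i_{\theta_k})/2$. Choose an $\sF_{\theta_k}$-measurable $\zeta\in\{\pi/2,\pi\}$ with $|\cos(\phi+\zeta)-\cos\phi|\ge1/2$: take $\pi$ if $|\cos\phi|\ge1/4$, and $\pi/2$ otherwise. Let $B_k$ be the event that
$$\sup_{u\le1}|\ell^k_u-\zeta\mathbf 1_{\{u\ge u_0\}}|\le1/100\qquad\text{for some }u_0\in(0,1/4].$$
It occurs if $\ell^k$ has one jump close to $\zeta$ before time $1/4$ and its other jumps have small total size. Hence $\P(B_k\mid\sF_{\theta_k})\ge p_*$ for a constant $p_*>0$ depending only on $\nu$.

On $A_k\cap B_k$, both $\ell^k$ and $\tilde\ell^k$ are bounded by $4$. By \eqref{gap} and \eqref{disp}, the cutoff $\chi_n$ equals $1$ along $\hat X^i$ and $\hat Y^i$ throughout the block, before and after reversal. The identity $\sin x-\sin y=2\sin\frac{x-y}2\cos\frac{x+y}2$ then gives $|U_k-\tilde U_k|/2=\rho_ns_n|H|$, where
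$$
\rho_n:=\lambda_{n-1}a_n\tau,\qquad H:=\int_0^1\big[\cos(\phi+\ell^k_u)-\cos(\phi+\ell^k_1-\ell^k_u)\big]\dif u .
$$
On $B_k$, the number $H$ is within $3/100$ of $(1-2u_0)(\cos(\phi+\zeta)-\cos\phi)$. Thus $1/5\le|H|\le2$. Also $2n^2\rho_n\le1$, because $\rho_n\le2^{4n^2}\lambda_n^{-\alpha/2}$. Since $\cos x\le1-x^2/3$ on $[0,1]$, we get
$$\E[C_k\mathbf 1_{A_k}\mid\sF_{\theta_k}]\le1-\frac{p_*\rho_n^2}{75n^4},\qquad1\le q<J.$$
Successive conditioning in \eqref{prod} yields
$$|\E'\e^{\mathrm iq\Psi}|\le\exp\Big(-\frac{p_*M\rho_n^2}{75n^4}\Big)+\P'(\Omega_n^c).$$
Finally, $\lambda_n/\lambda_{n-1}\le2^{3n^2}$, so
$$M\rho_n^2\ge t_{n+1}2^{8n^2}(\lambda_{n-1}/\lambda_n)^2\ge2^{n^2-2n-1}.$$
Insert these bounds in \eqref{fej} and take expectations. This proves \eqref{step}.

\medskip\noindent
{\bf(Step 4) Conclusion.} Summing \eqref{step} gives $\P(s_n<n^{-2})\lesssim1/n$. Since $|R_{t_{n+1}}|\ge2s_n/\lambda_n$, estimate \eqref{sep} follows from \eqref{same}.

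Apply Lemma \ref{cpt} to $D^m=(X^m-L,Y^m-L)$. In the limit we obtain two solutions $X,Y$ of \eqref{aut} on one basis and with the same noise. The event in \eqref{sep} is closed, so \eqref{sep} holds for $X,Y$ and all $n\ge n_0$. Hence $\P(X=Y\text{ on }[0,t])=0$ for every $t>0$.

The noise $L=X-\int_0^\cdot b(X_s)\dif s$ is a function of the solution, so the joint law of $(X,L)$ is unique. A strong solution $F(L)$ would therefore force $X=F(L)=Y$, which is impossible.
\end{proof}

\section{Propagation of chaos and Euler's scheme}\label{S6}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $b_t:=K*\mu_t$ and $\eta_t:=\frac1N\sum_j\delta_{Z^j_t}$. Let $v^i_t$ be the drift of $Z^i$ in \eqref{PS}, and put
$$\Delta^i_t:=|v^i_t-b_t(Z^i_t)|,\qquad\Delta_t:=\frac1N\sum_i\Delta^i_t .$$
By \eqref{lip} and Gronwall's inequality,
\begin{align}\label{ZX}
\sup_{t\le T}|Z^i_t-X^i_t|\lesssim\int_0^T\Delta^i_t\dif t .
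\end{align}

\medskip\noindent
{\bf(Step 1) A pathwise Volterra inequality.} Fix $\eps>0$ with $\omega(\eps)\le N^{-1/2}$, and let $P^\eps$ correspond to $b^\eps$. For fixed $t$, put $u^x(s):=P^\eps_{s,t}[K^\eps(x-\cdot)]$. By contractivity and Theorem \ref{reg}(i),
\begin{align}\label{ux}
\|u^x\|_\infty\lesssim1,\qquad\|u^x-u^{x'}\|_\infty\lesssim\omega(|x-x'|),\qquad\|\nabla u^x(s)\|_\infty\lesssim k_1(t-s).
\end{align}
Define the random field
$$
G_t(x):=\langle\eta_t,u^x(t)\rangle-\langle\mu_0,u^x(0)\rangle-\frac1N\sum_j\int_0^t\big(v^j_s-b^\eps_s(Z^j_s)\big)\cdot\nabla u^x(s,Z^j_s)\dif s,
$$
which is continuous in $x$. The first term is within $c\,\omega(\eps)$ of $(K*\eta_t)(x)$. By \eqref{dual}, the pairing $\langle\mu_0,u^x(0)\rangle$ is within $c\,\omega(\eps)$ of $b_t(x)$. Taking $x=Z^i_t$, we get $\Delta^i\lesssim F^i+k_1\star\Delta$, where
$$F^i_t:=N^{-1/2}+|G_t(Z^i_t)|+|v^i_t-(K*\eta_t)(Z^i_t)| .$$
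Average over $i$, apply Lemma \ref{vol} and integrate in time. This gives
\begin{align}\label{DF}
\int_0^T\Delta^i_t\dif t\lesssim\int_0^TF^i_t\dif t+\frac1N\sum_j\int_0^TF^j_t\dif t .
\end{align}

\medskip\noindent
{\bf(Step 2) The fluctuation term.} Fix $i$, and let $x=\xi_i+y$ with $y\in\R^d$. By It\^o's formula, $G_t(x)=\Gamma(u^x)$, where
$$
\Gamma(w):=\langle\eta_0-\mu_0,w(0)\rangle+\frac1N\sum_j\int_0^t\!\!\int\delta_zw(s,Z^j_{s-})\widetilde N^{(j)}(\dif s,\dif z).
$$
Suppose $w$ is $\sigma(\xi_i)$-measurable, with $\|w\|_\infty\le m\lesssim1$ and $\|\nabla w(s)\|_\infty\lesssim k_1(t-s)$. Let $q\ge2$.

Given $\xi_i$, the summands with $j\ne i$ in the first term are independent and centred. All summands are bounded by $2m/N$. So this term has $L^q$-norm $\lesssim mN^{-1/2}$.

For the second term, note that $\int|\delta_zw(s,\cdot)|^q\nu(\dif z)\lesssim m^{q-\alpha}k_1(t-s)^\alpha$, which is integrable in $s$. Kunita's inequality \cite[Theorem 2.11]{Kun} bounds the $q$th moment of a compensated Poisson integral of $H$ by a multiple of $\E(\iint|H|^2)^{q/2}+\E\iint|H|^q$. Here it gives the bound $(m^{2-\alpha}/N)^{q/2}+N^{1-q}m^{q-\alpha}$. Altogether,
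$$\|\Gamma(w)\|_{L^q}\lesssim N^{-1/2}m^{1-\alpha/2}.$$

Apply this to $u^x$ and to $u^x-u^{x'}$, using \eqref{ux} and $\omega(r)\lesssim r^{1-\alpha}$. We obtain
\begin{align*}
\|G_t(\xi_i+y)\|_{L^q}&\lesssim N^{-1/2},\\
\|G_t(\xi_i+y)-G_t(\xi_i+y')\|_{L^q}&\lesssim N^{-1/2}|y-y'|^{(1-\alpha)(1-\alpha/2)} .
\end{align*}
For large $q$, Kolmogorov's criterion shows that the supremum of $|G_t(\xi_i+\cdot)|$ over a unit cube has $L^q$-norm $\lesssim N^{-1/2}$, uniformly in the cube. Let $\gamma:=\alpha/(4p)$, and take also $q\ge2p$ and $q\gamma>d$. Summing over cubes gives
$$\Big\|\sup_y\,(1+|y|)^{-\gamma}|G_t(\xi_i+y)|\Big\|_{L^q}\lesssim N^{-1/2}.$$
Now $|Z^i_t-\xi_i|\lesssim1+|L^{(i)}_t|$, and $\sup_{t\le T}\E|L_t|^{\alpha/2}<\infty$. H\"older's inequality therefore yields
\begin{align}\label{Gb}
\sup_{t\le T}\|G_t(Z^i_t)\|_{L^p}\lesssim N^{-1/2}.
\end{align}

\medskip\noindent
{\bf(Step 3) The discretization term.} This term vanishes for $h=0$. For $h>0$, let $V^j:=\sum_{s\le T}(|L^{(j)}_s-L^{(j)}_{s-}|\wedge1)$. It has moments of all orders, since $\int(|z|\wedge1)\nu(\dif z)<\infty$. A given jump contributes to $L^{(j)}_t-L^{(j)}_{\pi_h(t)}$ only for $t$ in an interval of length at most $h$. By \eqref{conc} with $\rho=h$,
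$$
\int_0^T\omega\big(|Z^j_t-Z^j_{\pi_h(t)}|\big)\dif t\lesssim\omega(h)\Big(1+\frac1h\int_0^T\big(|L^{(j)}_t-L^{(j)}_{\pi_h(t)}|\wedge1\big)\dif t\Big)\le\omega(h)(1+V^j).
$$
Since $\omega$ is subadditive, it follows that
$$\int_0^T|v^i_t-(K*\eta_t)(Z^i_t)|\dif t\lesssim\omega(h)\Big(1+V^i+\frac1N\sum_jV^j\Big).$$
Combining this with \eqref{ZX}, \eqref{DF}, \eqref{Gb} and Minkowski's inequality proves the theorem.
\end{proof}

\begin{remark}\rm
The rate $N^{-1/2}$ cannot be improved, even for smooth kernels. Take $h=0$ and $K(x)=\sin(x_1)\be_1$, and let the first marginal of $\mu_0$ be uniform on $[0,2\pi]$. Then $X^j=\xi_j+L^{(j)}$. Given $X^1$, the variables $\Theta_j:=\int_0^TK(X^1_s-X^j_s)\dif s$, $j\ge2$, are i.i.d.\ and centred, and $\E|\Theta_2|^2>0$. Put $\epsilon_N:=\max_j\sup_t\|Z^j_t-X^j_t\|_{L^2}$. Since $K$ is $1$-Lipschitz, for $N\ge2$ we have
$$(1+2T)\epsilon_N\ge\Big\|\frac1N\sum_{j\ge2}\Theta_j\Big\|_{L^2}\gtrsim N^{-1/2}.$$
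We make no claim of optimality for the rate in $h$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{Ca} T. Cavallazzi, Quantitative weak propagation of chaos for stable-driven McKean--Vlasov SDEs. arXiv:2212.01079.
\bibitem{CJM} P.-E. Chaudru de Raynal, J.-F. Jabir and S. Menozzi, Multidimensional stable driven McKean--Vlasov SDEs with distributional interaction kernel: a regularization by noise perspective. arXiv:2205.11866.
\bibitem{CMP} P.-E. Chaudru de Raynal, S. Menozzi and E. Priola, Schauder estimates for drifted fractional operators in the supercritical case. \emph{J. Funct. Anal.} \textbf{278} (2020).
\bibitem{CZZ} Z.-Q. Chen, X. Zhang and G. Zhao, Supercritical SDEs driven by multiplicative stable-like L\'evy processes. \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021).
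\bibitem{FZ} S. Fang and T. Zhang, A study of a class of stochastic differential equations with non-Lipschitzian coefficients. \emph{Probab. Theory Related Fields} \textbf{132} (2005).
\bibitem{GLM} L. Galeati, K. L\^e and A. Mayorcas, Quantitative propagation of chaos for singular interacting particle systems driven by fractional Brownian motion. arXiv:2403.05454.
\bibitem{Ha} Z. Hao, Strong and weak well-posedness of McKean--Vlasov SDEs driven by $\alpha$-stable processes under unified condition. arXiv:2508.01895.
\bibitem{HRW} Z. Hao, C. Ren and M. Wu, Supercritical McKean--Vlasov SDE driven by cylindrical $\alpha$-stable process. arXiv:2410.18611.
\bibitem{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.
\bibitem{Ho} T. Holding, Propagation of chaos for H\"older continuous interaction kernels via Glivenko--Cantelli. arXiv:1608.02877.
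\bibitem{Ku} A. Kulik, On weak uniqueness and distributional properties of a solution to an SDE with $\alpha$-stable noise. arXiv:1511.00106.
\bibitem{Kun} H. Kunita, Stochastic differential equations based on L\'evy processes and stochastic flows of diffeomorphisms. In \emph{Real and Stochastic Analysis}, Birkh\"auser, 2004.
\bibitem{Kur} T. G. Kurtz, The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. \emph{Electron. J. Probab.} \textbf{12} (2007).
\bibitem{LZ} D. Luo and G. Zhao, Strong solvability and its failure for critical SDEs. arXiv:2610.41128.
\bibitem{Pr} E. Priola, Pathwise uniqueness for singular SDEs driven by stable processes. \emph{Osaka J. Math.} \textbf{49} (2012).
\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{TTW} H. Tanaka, M. Tsuchiya and S. Watanabe, Perturbation of drift-type for L\'evy processes. \emph{J. Math. Kyoto Univ.} \textbf{14} (1974).
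\bibitem{Zh} G. Zhao, Weak uniqueness for SDEs driven by supercritical stable processes with H\"older drifts. arXiv:1711.05005.
\end{thebibliography}
\end{document}
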